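\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,cite}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\PV}{\mathop{\rm PV}\nolimits}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\rC}{{\rm C}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sT}{\mathsf{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[A short proof for the periodic Muskat problem]{A short proof of well-posedness and stability for the periodic Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.-V. Matioc and B.-V. Matioc proved that the periodic Muskat problem with equal viscosities generates a semiflow on $H^s(\s)$ for $s\in(3/2,2)$, that solutions persist while they remain bounded, and that they are real-analytic at positive times. We give an elementary proof of this theorem. The operator in the equation is estimated by two absolutely convergent integrals. Its coercivity needs to be checked only at smooth interfaces, and the energy estimate and the inverse function theorem then yield all the assertions. We use no singular integral theory, localization, paradifferential calculus, or semigroup theory. The same estimates give the exponential stability of the flat interface, at the exact rate of the linearized equation.
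\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{S1}
This paper is concerned with the evolution problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
\p_tf(t,x)&=-\frac{k\Delta_\rho}{4\pi\mu}f'(t,x)\PV\int_{-\pi}^{\pi}f'(t,x-y)\frac{\sT(1+\st^2)}{\st^2+\sT^2}\,dy\\
&\quad-\frac{k\Delta_\rho}{4\pi\mu}\PV\int_{-\pi}^{\pi}f'(t,x-y)\frac{\st(1-\sT^2)}{\st^2+\sT^2}\,dy,\qquad t>0,\\
f(0)&=f_0,
\end{aligned}\right.
\end{equation}
for a real-valued function $f(t)$ on the circle $\s:=\R/2\pi\Z$. A prime denotes $\p_x$, and
\[
\delta_yf:=f-f(\cdot-y),\qquad \st:=\tan(y/2),\qquad \sT:=\tanh\big(\delta_yf(t,x)/2\big).
\]
The graph of $f(t)$ separates two fluids of common viscosity $\mu>0$ in a porous medium of permeability $k>0$. The constant $\Delta_\rho$ is the acceleration of gravity times the excess of the lower density over the upper one. We assume that the heavier fluid lies below, that is, $\Delta_\rho>0$.

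The model goes back to Muskat \cite{Mu34}. Its Cauchy problem was solved for $H^3$-data in \cite{CG07}, and $H^2$-data were studied in \cite{BCS16}. Below $H^2$, the following approaches are the closest to this paper.
\begin{itemize}
\item[$(i)$] {\bf Localization and semigroups:} Theorem \ref{MT1} below is due, for $s\in(3/2,2)$, to A.-V. Matioc and B.-V. Matioc \cite{MM19}, and its counterpart on the line to B.-V. Matioc \cite{M19}. The proofs combine bounds for singular integrals of Calder\'on type \cite{TM86}, a freezing of coefficients by partitions of unity, and Amann's theory of quasilinear parabolic equations \cite{Am93}. This method has since reached different viscosities, higher dimensions, and critical Besov spaces \cite{AM22,MP26,AMW26}.
\item[$(ii)$] {\bf Paralinearization:} Alazard and Lazar \cite{AL20} gave a simpler proof of existence and uniqueness on the line. They separate an elliptic term, a transport term, and a remainder at the regularity of the solution, and they commute the equation with a fractional derivative by means of a refined Kato--Ponce inequality. Nguyen and Pausader \cite{NP20} treat much more general configurations by paralinearizing the Dirichlet--Neumann operator. For the critical space $H^{3/2}(\R)$ see \cite{AN23}.
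\end{itemize}

Our aim is to prove the two main theorems of \cite{MM19} using only the textbook facts listed in Appendix \ref{S:A}. We start in Section \ref{S2} by writing \eqref{P} as $\p_tf=\Phi(f)[f]$, where $\Phi(f)$ is a single integral operator. The argument then has three steps.

(I) The kernel of $\Phi(f)$ is built from $f$ by analytic operations in a Banach algebra. Two applications of Minkowski's inequality show that $\Phi(f):H^{s+1/2}(\s)\to H^{s-1/2}(\s)$ depends analytically on $f\in H^r(\s)$, for every $r>3/2$. This is done in Section \ref{S3}, and no other Sobolev estimate involving a rough kernel is needed.

(II) Since we may take $r<s$, the operators $\Phi(f)$ with $f$ in a ball of $H^s(\s)$ form a totally bounded set. A G\aa rding inequality on the whole ball therefore follows from the classical one for finitely many smooth $f$. This replaces the localization in $(i)$, as well as the remainder and commutator estimates for rough coefficients in $(ii)$.

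(III) By the energy estimate, $f\mapsto(\p_tf-\Phi(f)[f],f(0))$ is a local analytic diffeomorphism at every point of the energy space. Existence, continuous dependence, and smoothing are consequences of this one fact. Steps (II) and (III) occupy Section \ref{S4}.

Several ingredients are borrowed. The form of the equation in Lemma \ref{L:form} is well known, see \cite[(1.2)]{CCFG13}, and so is the divergence structure, see \cite{CG07,AL20}. The splitting into an elliptic and a transport term appears in \cite{M19,MM19,AL20}, and the energy space is that of \cite{AL20,NP20}. Abels, Matioc, and Walker \cite[Proposition 2.2]{AMW26} also obtain parabolicity by density from more regular interfaces, which they treat by localization. In step (III) we use the linear theory of Lions \cite{LM72} in the manner of the maximal regularity approach to quasilinear equations \cite{CL94}, together with Hamilton's way of deducing short-time existence from the inverse function theorem \cite{Ha75}. Analyticity is obtained, as in \cite{M19,MM19}, by the parameter trick of \cite{An90,ES96}. The uniqueness proof imitates the $H^{-1}$-estimate for the porous medium equation \cite{Va07}.\smallskip

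The first result is \cite[Theorem 1.1]{MM19}, with the value $s=2$ included.

\begin{thm}\label{MT1}
Let $\Delta_\rho>0$ and $s\in(3/2,2]$.
\begin{itemize}
\item[$(i)$] {\bf Well-posedness:} For every $f_0\in H^s(\s)$ there is exactly one maximal solution
\[
f=f(\cdot;f_0)\in\rC([0,T_+),H^s(\s))\cap\rC((0,T_+),H^2(\s))\cap\rC^1((0,T_+),H^1(\s))
\]
of \eqref{P}, where $T_+=T_+(f_0)\in(0,\infty]$. The map $(t,f_0)\mapsto f(t;f_0)$ is a semiflow on $H^s(\s)$.
\item[$(ii)$] {\bf Global existence criterion:} If $f$ is bounded in $H^s(\s)$ on $[0,T_+)\cap[0,T]$ for every $T>0$, then $T_+=\infty$.
\item[$(iii)$] {\bf Smoothing:} The function $(t,x)\mapsto f(t,x)$ is real-analytic on $(0,T_+)\times\R$.
\end{itemize}
\end{thm}

\begin{rem}
The proof gives uniqueness among all solutions in $\rC([0,T],H^s(\s))$. It also shows, for $T<T_+(f_0)$, that the solution map is real-analytic from a neighborhood of $f_0$ into $\rC([0,T],H^s(\s))\cap L_2((0,T),H^{s+1/2}(\s))$.
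\end{rem}

The second result was proved in \cite{MM19} for every decay rate smaller than $\omega_0:=k\Delta_\rho/2\mu$.

\begin{thm}[Exponential stability]\label{MT2}
Let $\Delta_\rho>0$. There are $\varrho,M>0$ such that, for every $f_0\in H^2(\s)$ with zero mean and $\|f_0\|_{H^2}<\varrho$, the solution is global and
\[
\|f(t)\|_{H^2}+\|\p_tf(t)\|_{H^1}\leq Me^{-\omega_0t}\|f_0\|_{H^2},\qquad t\geq0.
\]
\end{thm}

From now on we abbreviate $H^\sigma:=H^\sigma(\s)$. We let $\Lambda$ and $J$ be the Fourier multipliers with symbols $|j|$ and $\langle j\rangle:=\max\{1,|j|\}$, $j\in\Z$, and we use the norms $\|u\|_{H^\sigma}:=\|J^\sigma u\|_{L_2}$. The symbol $\rC^\omega$ refers to real-analytic maps.

\section{An equivalent formulation and its divergence structure}\label{S2}
In this section $\eta\in(0,1)$ is arbitrary. For $f,h\in\rC^{1+\eta}(\s)$ we define
\begin{equation}\label{Phi}
\Phi(f)[h]:=\frac{1}{2\pi}\int_{-\pi}^\pi\frac{\sin y}{\cosh(\delta_yf)-\cos y}\,\delta_yh'\,dy
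=\frac{1}{2\pi}\int_{-\pi}^\pi\cot(y/2)\,m_y\,\delta_yh'\,dy,
\end{equation}
where
\begin{equation}\label{m}
m_y:=\frac{1-\cos y}{\cosh(\delta_yf)-\cos y}=\frac{1}{1+q_y^2},\qquad q_y:=\frac{\sinh(\delta_yf/2)}{\sin(y/2)}.
\end{equation}
The integrand is $O(|y|^{\eta-1})$, so the integral converges absolutely. We set $q_0:=f'$ and $m_0:=(1+f'^2)^{-1}$; then $m_y-m_0=O(|y|^\eta)$ uniformly in $x$. The kernel of the periodic Hilbert transform is $(2\pi)^{-1}\cot(y/2)$, and therefore
\begin{equation}\label{Phi0}
\Phi(0)=-\Lambda.
\end{equation}

\begin{lemma}\label{L:form}
For $f\in\rC^{1+\eta}(\s)$, the right-hand side of the equation in \eqref{P} equals $\omega_0\Phi(f)[f]$.
\end{lemma}
\begin{proof}
Fix $x$ and put $N(y):=\cosh(\delta_yf(x))-\cos y$. The half-angle formulas give
\[
\frac{\sT(1+\st^2)}{\st^2+\sT^2}=\frac{\sinh(\delta_yf(x))}{N(y)},\qquad
\frac{\st(1-\sT^2)}{\st^2+\sT^2}=\frac{\sin y}{N(y)}.
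\]
The last quotient is $m_0(x)\cot(y/2)+O(|y|^{\eta-1})$, so its principal value integral exists. Since $N(\pi)=N(-\pi)$ and $2N(y)/y^2\to1+f'(x)^2$ as $y\to0$, we have
\[
\PV\int_{-\pi}^\pi\frac{f'(x-y)\sinh(\delta_yf(x))+\sin y}{N(y)}\,dy=\PV\int_{-\pi}^\pi\p_y\log N(y)\,dy=0.
\]
Thus the first integral in \eqref{P} equals $-\PV\int_{-\pi}^\pi\sin y/N(y)\,dy$, and the claim follows.
\end{proof}

Taking $\omega_0t$ as the new time variable, we arrive at the problem
\begin{equation}\label{AF}
\p_tf=\Phi(f)[f],\quad t>0,\qquad f(0)=f_0.
\end{equation}
The next lemma will reduce uniqueness for \eqref{AF} to a linear question.

\begin{lemma}\label{L:div}
Let $f,g\in\rC^{1+\eta}(\s)$. Then $\Phi(f)[f]$ has zero mean. If $f-g=W'$ for a periodic function $W$, then
\begin{equation}\label{diff}
\Phi(f)[f]-\Phi(g)[g]=\p_x\int_0^1\Phi\big(g+\theta(f-g)\big)[W]\,d\theta.
\end{equation}
\end{lemma}
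\begin{proof}
For $0<|y|\leq\pi$ let $G_y(z):=\int_0^z\sin y\,(\cosh\zeta-\cos y)^{-1}d\zeta$, so that $|\p_zG_y|\leq2/|y|$. The function $G_y(\delta_yf)$ is bounded, and its $x$-derivative is the integrand of $\Phi(f)[f]$. By dominated convergence,
\[
\Phi(f)[f]=\p_x\,\frac{1}{2\pi}\int_{-\pi}^\pi G_y(\delta_yf)\,dy,
\]
which has zero mean. To obtain \eqref{diff}, subtract the same identity for $g$ and use
\[
G_y(\delta_yf)-G_y(\delta_yg)=\int_0^1(\p_zG_y)\big(\delta_y(g+\theta(f-g))\big)\,\delta_yW'\,d\theta.\qedhere
\]
\end{proof}

\section{The analyticity of the quasilinear operator}\label{S3}
This section is devoted to the following result. Note that its two indices are independent of each other.

\begin{prop}\label{P:an}
Let $r\in(3/2,2)$ and $\sigma\in[0,1/2]$. Then
\[
\Phi\in\rC^\omega\big(H^r,\kL(H^{2+\sigma},H^{1+\sigma})\big).
\]
Moreover, $f\mapsto\Phi(f)[f]$ is continuous from $H^r$ to $L_2(\s)$.
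\end{prop}

We write $r=3/2+2\eta$ and set $\gamma:=1/2+\eta$. Then $1/2<\gamma<1$, $r-1=\gamma+\eta$, and $H^r\hookrightarrow\rC^{1+\eta}(\s)$. By \eqref{A2}, the space
\[
\kB:=\rC^\eta([-\pi,\pi],H^\gamma)
\]
of H\"older continuous maps $y\mapsto u_y$ is, up to an equivalent norm, a Banach algebra under pointwise multiplication. It contains the smooth functions of $y$ alone. We first show that it contains the kernel.

\begin{lemma}\label{L:ker}
The map $f\mapsto m$ defined by \eqref{m} belongs to $\rC^\omega(H^r,\kB)$. There is a second map $f\mapsto n$ in $\rC^\omega(H^r,\kB)$ such that
\begin{equation}\label{n}
\p_xm_y=n_y\frac{\delta_yf'}{y},\qquad 0<|y|\leq\pi.
\end{equation}
\end{lemma}
\begin{proof}
The slope $p_y:=\delta_yf/y=\int_0^1f'(\cdot-\theta y)\,d\theta$ satisfies, by \eqref{A1},
\[
\|p_y\|_{H^\gamma}\leq\|f\|_{H^r},\qquad\|p_y-p_z\|_{H^\gamma}\leq2|y-z|^\eta\|f\|_{H^r}.
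\]
Hence $f\mapsto p$ is linear and bounded from $H^r$ to $\kB$. With the entire function $S(z):=\sinh(z)/z$ and the smooth function $\chi(y):=(y/2)/\sin(y/2)$ we have
\begin{equation}\label{q}
q=\chi\,S(yp/2)\,p,
\end{equation}
so $q\in\kB$ depends analytically on $f$.

Every $u\in\kB$ with $u\geq1$ is invertible in $\kB$. Indeed, $|\delta_\xi(1/u_y)|\leq|\delta_\xi u_y|$ for all $\xi$, so $1/u_y$ is bounded in $H^\gamma$ uniformly in $y$ by \eqref{A3}. H\"older continuity then follows from $1/u_y-1/u_z=(u_z-u_y)/(u_yu_z)$. Since inversion in a Banach algebra is analytic, $m=(1+q^2)^{-1}\in\kB$ depends analytically on $f$. Finally,
\[
\p_xm_y=-m_y^2\,\frac{\sinh(\delta_yf)}{2\sin^2(y/2)}\,\delta_yf',
\]
which is \eqref{n} with $n:=-2\chi^2m^2S(yp)\,p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:an}]
For arbitrary $m,n\in\kB$ consider the multilinear expressions
\begin{align}
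P(m,h)&:=-m_0\Lambda h+\frac{1}{2\pi}\int_{-\pi}^\pi\cot(y/2)\,(m_y-m_0)\,\delta_yh'\,dy,\label{defP}\\
Q(n,f,h)&:=\frac{1}{2\pi}\int_{-\pi}^\pi\frac{\cot(y/2)}{y}\,n_y\,\delta_yf'\,\delta_yh'\,dy.\nonumber
\end{align}
The product rule \eqref{A2} gives
\[
\|(m_y-m_0)\,\delta_yh'\|_{H^\sigma}\leq C|y|^\eta\|m\|_{\kB}\|h\|_{H^{1+\sigma}}.
\]
The numbers $r-1-\sigma$ and $1+\sigma-\gamma$ lie in $(0,1)$ and their sum is $1+\eta$. Using them as exponents in \eqref{A1}, we also get
\[
\|n_y\,\delta_yf'\,\delta_yh'\|_{H^\sigma}\leq C\|n\|_{\kB}\|\delta_yf'\|_{H^\sigma}\|\delta_yh'\|_{H^\gamma}
\leq C|y|^{1+\eta}\|n\|_{\kB}\|f\|_{H^r}\|h\|_{H^{2+\sigma}}.
\]
Both integrands are therefore $O(|y|^{\eta-1})$ in $H^\sigma$. By Minkowski's inequality, the maps
\begin{equation}\label{PQ}
P:\kB\times H^{1+\sigma}\to H^\sigma,\qquad Q:\kB\times H^r\times H^{2+\sigma}\to H^\sigma
\end{equation}
are bounded.

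Now let $m$ and $n$ be associated with $f$ as in Lemma \ref{L:ker}. By \eqref{Phi} and \eqref{Phi0} we have $\Phi(f)[h]=P(m,h)$ for $h\in H^r$. Choosing $h=f$ and $\sigma=0$ proves the continuity assertion. For smooth $h$ we may differentiate \eqref{Phi} under the integral sign, since the differentiated integrand is $O(|y|^{\eta-1})$ uniformly in $x$ by \eqref{n}. The result is
\[
(\Phi(f)[h])'=P(m,h')+Q(n,f,h).
\]
By \eqref{PQ} and density, this holds for all $h\in H^{2+\sigma}$. Since $1+\p_x:H^{1+\sigma}\to H^\sigma$ is an isomorphism, we obtain
\[
\Phi(f)[h]=(1+\p_x)^{-1}\big(P(m,h+h')+Q(n,f,h)\big).
\]
The proposition now follows from \eqref{PQ} and Lemma \ref{L:ker}.
\end{proof}

\section{The coercivity property and the proof of well-posedness}\label{S4}
Throughout this section $s\in(3/2,2]$ is fixed. We apply Proposition \ref{P:an} with $\sigma=s-3/2$ and some $r\in(3/2,s)$, so that
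\begin{equation}\label{an}
\Phi\in\rC^\omega\big(H^r,\kL(H^{s+1/2},H^{s-1/2})\big).
\end{equation}
The inner product of $H^s$ induces the pairing
\[
\langle u,v\rangle_s:=\int_\s J^{s-1/2}u\;J^{s+1/2}v\,dx,\qquad u\in H^{s-1/2},\ v\in H^{s+1/2}.
\]
The parabolic character of \eqref{AF} is expressed by the following G\aa rding inequality.

\begin{thm}\label{T:G}
Given $R>0$, there are $c\in(0,1)$ and $C>0$ such that
\begin{align}
\|\Phi(f)[h]\|_{H^{s-1/2}}&\leq C\|h\|_{H^{s+1/2}},\label{G0}\\
\langle\Phi(f)[h],h\rangle_s&\leq-c\|h\|_{H^{s+1/2}}^2+C\|h\|_{H^s}^2\label{G}
\end{align}
for all $h\in H^{s+1/2}$ and all $f$ in the ball $B_R:=\{f\in H^s:\|f\|_{H^s}\leq R\}$.
\end{thm}
\begin{proof}
Since $H^s\hookrightarrow\rC^1(\s)$, we can choose $c>0$ such that $(1+f'^2)^{-1}\geq2c$ for all $f\in B_R$.\smallskip

\noindent{\em Step 1: Smooth interfaces.} Let $f\in B_R$ and $h$ be smooth. By \eqref{q}, $m_y(x)$ is a smooth function of $(y,x)\in[-\pi,\pi]\times\s$. The same is then true of
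\[
K_y:=\frac{1}{2\pi}\cot(y/2)\,(m_y-m_0),
\]
and $K_{\pm\pi}=0$. Put $b:=m_0\geq2c$ and $a:=\int_{-\pi}^\pi K_y\,dy$. An integration by parts in \eqref{defP} gives
\[
\Phi(f)[h]=-b\Lambda h+ah'-\int_{-\pi}^\pi(\p_yK_y)\,h(\cdot-y)\,dy.
\]
The last term defines a bounded operator on $H^s$, and so does $b(J-\Lambda)$. Moreover, by \eqref{A4}, the operators
\begin{align*}
J^sbJ^{1-s}-J^{1/2}bJ^{1/2}&=J^{1/2}[J^{s-1/2},b]J^{1-s},\\
J^sa\p_xJ^{-s}-a\p_x&=[J^s,a]\p_xJ^{-s}
\end{align*}
are bounded on $L_2(\s)$. With $u:=J^sh$, and with constants $C_f$ depending on $f$, it follows that
\begin{align*}
\langle\Phi(f)[h],h\rangle_s&\leq-\int_\s b\,|J^{1/2}u|^2\,dx-\frac12\int_\s a'u^2\,dx+C_f\|u\|_{L_2}^2\\
&\leq-2c\|h\|_{H^{s+1/2}}^2+C_f\|h\|_{H^s}^2.
\end{align*}
By density, this inequality holds for all $h\in H^{s+1/2}$.\smallskip

\noindent{\em Step 2: Compactness.} The ball $B_R$ is relatively compact in $H^r$. By \eqref{an}, the set $\Phi(B_R)$ is totally bounded in $\kL(H^{s+1/2},H^{s-1/2})$, which proves \eqref{G0}. The smooth elements of $B_R$ are dense in $B_R$. Hence there are smooth $f_1,\dots,f_N\in B_R$ such that every $f\in B_R$ satisfies
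\[
\|\Phi(f)-\Phi(f_i)\|_{\kL(H^{s+1/2},H^{s-1/2})}\leq c
\]
for some $i$. Step 1 now gives \eqref{G} with $C=\max_iC_{f_i}$.
\end{proof}

Let $I=[0,T]$ or $I=[0,T)$. We call $f\in\rC(I,H^s)$ a {\em solution} of \eqref{AF} if
\[
f(t)=f_0+\int_0^t\Phi(f(\tau))[f(\tau)]\,d\tau,\qquad t\in I.
\]
The integrand belongs to $\rC(I,L_2(\s))$ by Proposition \ref{P:an}, so this notion includes all solutions in the class of Theorem \ref{MT1}. For $T\in(0,\infty)$ we introduce the spaces
\[
X_T:=L_2((0,T),H^{s+1/2})\cap H^1((0,T),H^{s-1/2}),\qquad Y_T:=L_2((0,T),H^{s-1/2}).
\]
We shall use the embedding $X_T\hookrightarrow\rC([0,T],H^s)$ and the energy identity \eqref{A5} repeatedly.

\begin{lemma}\label{L:uniq}
Two solutions $f,g$ of \eqref{AF} on $[0,T]$ coincide.
\end{lemma}
\begin{proof}
By Lemma \ref{L:div}, $f-g$ has zero mean at all times. Let $W\in\rC([0,T],H^{s+1})$ be its primitive with zero mean. According to \eqref{diff},
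\[
\p_tW=\int_0^1\Phi\big(g+\theta(f-g)\big)[W]\,d\theta-\kappa(t),
\]
where $\kappa(t)$ is the mean of the first term. In particular $W\in X_T$ by \eqref{G0}. Since $\langle\kappa(t),W(t)\rangle_s=0$, the inequality \eqref{G} yields $\frac{d}{dt}\|W\|_{H^s}^2\leq C\|W\|_{H^s}^2$. As $W(0)=0$, we conclude that $W=0$.
\end{proof}

\begin{thm}\label{T:F}
For every $T\in(0,\infty)$, the map
\[
F:X_T\to Y_T\times H^s,\qquad F(f):=\big(\p_tf-\Phi(f)[f],\,f(0)\big),
\]
is real-analytic, and its derivative $\p F(f)$ is an isomorphism at every $f\in X_T$. Consequently, $F$ is a local real-analytic diffeomorphism, and its range is open.
\end{thm}
\begin{proof}
By \eqref{an} and fact (e) of the appendix, $f\mapsto\Phi\circ f$ is analytic from $X_T$ to $\rC([0,T],\kL(H^{s+1/2},H^{s-1/2}))$. Hence $F$ is analytic. Its derivative is $\p F(f)[h]=(\p_th-Lh,h(0))$, where
\[
L(t)v:=\Phi(f(t))[v]+\big(\p\Phi(f(t))[v]\big)[f(t)].
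\]
The $H^{s-1/2}$-norm of the second term is at most $C\|v\|_{H^s}\|f(t)\|_{H^{s+1/2}}$. Theorem \ref{T:G} and Young's inequality therefore give, for $v\in H^{s+1/2}$ and almost every $t$,
\begin{equation}\label{L}
\begin{aligned}
\|L(t)v\|_{H^{s-1/2}}^2&\leq C\|v\|_{H^{s+1/2}}^2+\beta(t)\|v\|_{H^s}^2,\\
2\langle L(t)v,v\rangle_s&\leq-c\|v\|_{H^{s+1/2}}^2+\beta(t)\|v\|_{H^s}^2.
\end{aligned}
\end{equation}
Here $0<c<1\leq C$ and $\beta:=C(1+\|f\|_{H^{s+1/2}}^2)\in L_1((0,T))$. The operator $-J$ also satisfies \eqref{L}. By convexity, so does $L_\theta:=\theta L-(1-\theta)J$ for each $\theta\in[0,1]$.

Given $h\in X_T$, put $\phi:=\p_th-L_\theta h$. The second inequality in \eqref{L} implies
\[
\frac{d}{dt}\|h\|_{H^s}^2+\frac c2\|h\|_{H^{s+1/2}}^2\leq\beta\|h\|_{H^s}^2+\frac2c\|\phi\|_{H^{s-1/2}}^2.
\]
Gronwall's lemma bounds $h$ in $\rC([0,T],H^s)\cap L_2((0,T),H^{s+1/2})$, and the first inequality in \eqref{L} then bounds $\p_th$ in $Y_T$. Thus
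\[
\|h\|_{X_T}\leq C\big(\|\p_th-L_\theta h\|_{Y_T}+\|h(0)\|_{H^s}\big),
\]
with $C$ independent of $\theta$ and $h$. In particular, the operator $h\mapsto(\p_th-L_\theta h,h(0))$ has closed range. For $\theta=0$ this range contains all pairs with finitely many Fourier modes in $x$, as one sees by solving scalar linear differential equations. The operator is therefore onto for $\theta=0$. By the method of continuity it is an isomorphism for $\theta=1$. The last assertion follows from the inverse function theorem.
\end{proof}

We can now prove the first main result.

\begin{proof}[Proof of Theorem \ref{MT1}]
{\em Step 1: Local existence.} Given $f_0\in H^s$, the function $g(t):=e^{-tJ}f_0$ belongs to $X_1$ by Parseval's identity. Write $F(g)=(\phi,f_0)$. As $T\to0$, the functions ${\bf 1}_{(T,1)}\phi$ converge to $\phi$ in $Y_1$. Since the range of $F$ is open, there are $T\in(0,1)$ and $f\in X_1$ such that $F(f)=({\bf 1}_{(T,1)}\phi,f_0)$. The restriction of $f$ to $[0,T]$ solves \eqref{AF}.

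Let $T_+=T_+(f_0)$ be the supremum of all $T$ for which \eqref{AF} has a solution in $X_T$. By Lemma \ref{L:uniq}, these solutions are restrictions of a single solution $f=f(\cdot;f_0)$ on $[0,T_+)$.\smallskip

\noindent{\em Step 2: Continuation.} Suppose that $T_+<\infty$ and that $f$ is bounded in $H^s$. Then \eqref{G} gives
\[
\frac{d}{dt}\|f\|_{H^s}^2+2c\|f\|_{H^{s+1/2}}^2\leq C\qquad\text{a.e. in $(0,T_+)$},
\]
so $f\in L_2((0,T_+),H^{s+1/2})$. By \eqref{G0} we also have $\p_tf\in Y_{T_+}$. Hence $f\in X_{T_+}$, and $f(t)$ has a limit in $H^s$ as $t\to T_+$. Applying Step 1 to this limit, we extend $f$ to a solution in $X_T$ for some $T>T_+$, a contradiction. This proves $(ii)$. Together with Lemma \ref{L:uniq}, it shows that every solution of \eqref{AF} is a restriction of $f$. Thus $f$ is the unique maximal solution.\smallskip

\noindent{\em Step 3: The semiflow.} Let $0<T<T_+(f_0)$. The local inverse of $F$ at $f|_{[0,T]}$ provides an analytic map $g_0\mapsto F^{-1}(0,g_0)\in X_T$ on a neighborhood of $f_0$ in $H^s$. By Step 2, in this neighborhood we have $T_+(g_0)>T$ and $F^{-1}(0,g_0)=f(\cdot;g_0)|_{[0,T]}$. Therefore the set $\{(t,f_0):0\leq t<T_+(f_0)\}$ is open in $[0,\infty)\times H^s$, and $(t,f_0)\mapsto f(t;f_0)\in H^s$ is continuous on it. Solutions can be shifted in time and concatenated, so uniqueness gives
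\[
T_+(f(t;f_0))=T_+(f_0)-t,\qquad f(\tau;f(t;f_0))=f(t+\tau;f_0).
\]
These are the properties that define a semiflow.\smallskip

\noindent{\em Step 4: Analyticity.} Fix $0<t_0<T<T_+$ and $x_0\in\R$. For $(\lambda,\nu)\in\R^2$ consider the equation
\[
\big(\p_tu-\lambda\Phi(u)[u]-\nu u',\,u(0)\big)=(0,f_0)\qquad\text{in $Y_T\times H^s$}.
\]
Its left-hand side is analytic in $(u,\lambda,\nu)\in X_T\times\R^2$, and it equals $F(u)$ for $(\lambda,\nu)=(1,0)$. By Theorem \ref{T:F} and the implicit function theorem, there is an analytic family of solutions $u_{\lambda,\nu}\in X_T$, defined for $(\lambda,\nu)$ near $(1,0)$.

Each $u_{\lambda,\nu}$ lies in $\rC([0,T],H^s)\cap\rC^1([0,T],L_2(\s))$, and the map $u\mapsto\Phi(u)[u]$ commutes with translations in $x$. By the chain rule, $(t,x)\mapsto u_{\lambda,\nu}(t/\lambda,x-\nu t/\lambda)$ solves \eqref{AF} on $[0,\lambda T]$. It therefore coincides with $f$, and in particular
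\[
f(\lambda t_0,x_0+\nu t_0)=u_{\lambda,\nu}(t_0,x_0).
\]
Evaluation at $(t_0,x_0)$ is a bounded linear functional on $X_T$, so the right-hand side is analytic in $(\lambda,\nu)$. Since $t_0>0$, this means that $f$ is analytic near $(t_0,x_0)$, which is $(iii)$. By periodicity it follows that $f\in\rC^\infty((0,T_+),H^2)$, and the proof of $(i)$ is complete as well.
\end{proof}

\section{Stability of the flat interface}\label{S5}
Near $f=0$ the operator $\Phi(f)$ is a small perturbation of $-\Lambda$, and the decay can be read off from the energy identity.

\begin{proof}[Proof of Theorem \ref{MT2}]
We work with \eqref{AF} and $s=2$. By \eqref{Phi0} and Proposition \ref{P:an}, used with $\sigma=1/2$ and $\sigma=0$, there are $C_0,\varrho>0$ with $C_0\varrho\leq1/2$ such that
\[
\|\Phi(f)+\Lambda\|_{\kL(H^{5/2},H^{3/2})}\leq C_0\|f\|_{H^2},\qquad\|\Phi(f)\|_{\kL(H^2,H^1)}\leq C_0
\]
whenever $\|f\|_{H^2}\leq\varrho$. Let $f_0$ have zero mean and satisfy $\|f_0\|_{H^2}<\varrho$. By Lemma \ref{L:div} the solution has zero mean at all times, so $\Lambda f=Jf$. As long as $\|f\|_{H^2}\leq\varrho$, we obtain
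\begin{equation}\label{decay}
\frac12\frac{d}{dt}\|f\|_{H^2}^2\leq-\big(1-C_0\|f\|_{H^2}\big)\|f\|_{H^{5/2}}^2\leq-\big(1-C_0\|f\|_{H^2}\big)\|f\|_{H^2}^2.
\end{equation}
Hence the norm never reaches $\varrho$, and $T_+=\infty$ by Theorem \ref{MT1}. By uniqueness, $f$ is also the maximal solution in $H^s$ for every $s\in(3/2,2)$.

From \eqref{decay} we first get $\|f(t)\|_{H^2}\leq\varrho e^{-t/2}$, so that $C_0\int_0^\infty\|f\|_{H^2}\,dt\leq1$. Using \eqref{decay} once more, we find
\[
\|f(t)\|_{H^2}\leq e^{1-t}\|f_0\|_{H^2},\qquad t\geq0.
\]
Finally, $\p_tf=\Phi(f)[f]\in\rC([0,\infty),H^1)$ and $\|\p_tf\|_{H^1}\leq C_0\|f\|_{H^2}$. Returning to the original time variable gives the theorem.
\end{proof}

\appendix
\section{Some standard facts}\label{S:A}
We state here the general results used above. None of them involves the Muskat problem.\smallskip

\noindent(a) {\em Differences and products.} For $\sigma\in\R$ and $\theta\in[0,1]$, the inequality $|1-e^{-ijy}|\leq2|jy|^\theta$ gives
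\begin{equation}\label{A1}
\|\delta_yu\|_{H^\sigma}\leq2|y|^\theta\|u\|_{H^{\sigma+\theta}}.
\end{equation}
For $\gamma>1/2$ and $0\leq\sigma\leq\gamma$,
\begin{equation}\label{A2}
\|uv\|_{H^\sigma}\leq C\|u\|_{H^\gamma}\|v\|_{H^\sigma}.
\end{equation}
The case $\sigma=0$ is Sobolev's embedding, the case $\sigma=\gamma$ is the algebra property of $H^\gamma$, and the other cases follow by interpolation. For $\gamma\in(0,1)$, Parseval's identity gives the equivalence of norms
\begin{equation}\label{A3}
\|u\|_{H^\gamma}^2\simeq\|u\|_{L_2}^2+\int_{-\pi}^\pi\frac{\|\delta_\xi u\|_{L_2}^2}{|\xi|^{1+2\gamma}}\,d\xi.
\end{equation}

\noindent(b) {\em Commutators with smooth functions.} For $a\in\rC^\infty(\s)$ and $\sigma,\tau\in\R$,
\begin{equation}\label{A4}
[J^\sigma,a]:=J^\sigma a-aJ^\sigma\in\kL(H^{\tau+\sigma-1},H^\tau).
\end{equation}
Indeed, $\langle j\rangle^\tau|\langle j\rangle^\sigma-\langle l\rangle^\sigma|\leq C\langle j-l\rangle^N\langle l\rangle^{\tau+\sigma-1}$ for some $N=N(\sigma,\tau)$. The Fourier coefficients of $a$ decay rapidly, so Young's convolution inequality applies.\smallskip

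\noindent(c) {\em The energy identity} \cite[Chapter III, Lemma 1.2]{Te77}. The space $X_T$ embeds continuously in $\rC([0,T],H^s)$. For $u\in X_T$ the function $\|u\|_{H^s}^2$ is absolutely continuous, and
\begin{equation}\label{A5}
\frac{d}{dt}\|u\|_{H^s}^2=2\langle\p_tu,u\rangle_s\qquad\text{a.e. in $(0,T)$}.
\end{equation}

\noindent(d) {\em The method of continuity} \cite[Theorem 5.2]{GT01}. Let $A_0,A_1$ be bounded linear operators between two Banach spaces, and suppose that $\|u\|\leq C\|((1-\theta)A_0+\theta A_1)u\|$ for all $u$ and all $\theta\in[0,1]$. If $A_0$ is onto, then so is $A_1$.\smallskip

\noindent(e) {\em Real-analytic maps between Banach spaces} \cite[Chapter 4]{BT03}. Compositions of analytic maps are analytic. If a map is analytic, so are the local inverses and implicit functions given by the inverse and implicit function theorems.

A smooth map $\Psi:E_1\to E_2$ is analytic if and only if every point has a neighborhood on which $\|\p^j\Psi\|\leq M^{j+1}j!$ for some $M$ and all $j\geq0$. In that case $f\mapsto\Psi\circ f$ is analytic from $\rC([0,T],E_1)$ to $\rC([0,T],E_2)$. Indeed, a single $M$ serves on a neighborhood of the compact set $f([0,T])$, so the Taylor series of $\Psi$ at $f(t)$ converges on a ball of fixed radius, uniformly in $t$.

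\end{document}
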